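# A short proof of the Beck–Chen–Yang equidistribution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Chen and Yang studied geodesics of badly approximable slope on square-tiled surfaces with gates whose endpoints are rational multiples of one number. Their equidistribution theorem contains the mod $n$ version of Veech's Kronecker–Weyl theorem mod 2. We give an elementary proof in three short lemmas. The main step takes an arc that lies exactly half in an invariant set and iterates it either forwards or backwards. The printed general statement needs a small correction, as we show by an example, and we prove its conclusion in every case in which it is true. An independent last section gives short proofs of their theorems on resonant gates and on violations of uniformity.

## 1. The theorem

Write $\mathbb T=\mathbb R/\mathbb Z$, $\{x\}$ for the fractional part, $\|x\|$ for the distance to the nearest integer, and $|S|$ for the Lebesgue measure of a set $S$. A real number $\alpha$ is *badly approximable* if there is $c>0$ with
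$$\|n\alpha\|\ge c/|n|\qquad\text{for all integers } n\ne0. \tag{1}$$

### Surfaces

Take finitely many unit squares and a finite set $D\subset[0,1)=\mathbb T$ of *division numbers*, with $0\in D$. Glue the squares as follows.

- The top of square $j$ is glued to the bottom of square $\sigma(j)$.
- The point at height $y$ on the right side of square $j$ is glued to the point at height $y$ on the left side of square $\pi_y(j)$.

Here $\sigma$ and $\pi_y$ are permutations, and $y\mapsto\pi_y$ is constant on each interval $[d,d')$ into which $D$ cuts $[0,1)$. We assume that the resulting surface $P$ is connected, meaning that $\sigma$ and the $\pi_y$ generate a transitive group.

Call $P$ *$b$-rational* if every division number is $\{rb\}$ for some $r\in\mathbb Q$. This includes all polysquare-$b$-rational translation surfaces of [BCY], since their gates and barriers just prescribe the values $\pi_y(j)$. The basic example is the *$n$-square-$b$ surface*, with squares indexed by $\mathbb Z/n\mathbb Z$ and
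$$\sigma=\mathrm{id},\qquad \pi_y(j)=j+\mathbf 1_{[0,b)}(y),\qquad D=\{0,b\}.$$

An *$\alpha$-geodesic* is a half-infinite line of slope $\alpha$ on $P$ that meets no singular point. We take it to run to the right; the other direction is symmetric. It is *uniformly distributed* if the time average of every continuous function tends to its area average. Equivalently, one may test with Jordan measurable sets.

### The return map

Let $\alpha$ be irrational. The left sides of the squares, joined end to end by $\sigma$, form a disjoint union $X$ of circles. Write its points as $z=(j,y)$, and let $p:X\to\mathbb T$ be the height, $p(j,y)=y$. Let $z+a$ denote translation along these circles, and put $\pi(j,y)=(\pi_y(j),y)$. A geodesic leaving $z\in X$ next meets $X$ at
$$Tz=\pi(z+\alpha).$$
The map $T$ is a measure-preserving bijection, and $p(Tz)=p(z)+\alpha$.

Consider the heights whose orbit meets $D$ in both directions:
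$$\Gamma=\{x\in\mathbb T:\ x+k\alpha\in D\text{ and }x-l\alpha\in D\text{ for some integers }k\ge1,\ l\ge0\}.$$
This set is finite, because the two division numbers determine $k+l$. Call the finitely many components of $X\setminus p^{-1}(\Gamma)$ *pieces*. Let $\mathcal G$ be the graph on the pieces that joins $Y$ to $Y'$ when $|TY\cap Y'|>0$.

**Theorem 1.** *Let $\alpha$ be badly approximable, let $b$ be any real number, and let $P$ be $b$-rational.*

*(a) Every $\alpha$-geodesic on $P$ is uniformly distributed, provided that*
$$d-d'\not\equiv m\alpha \pmod 1\qquad\text{for all } d,d'\in D,\ m\in\mathbb Z\setminus\{0\}. \tag{2}$$

*(b) Without assuming (2), every $\alpha$-geodesic is uniformly distributed if $\mathcal G$ is connected. If $\mathcal G$ is disconnected, no $\alpha$-geodesic is even dense.*

### Relation to the statements in [BCY]

For the $n$-square-$b$ surface, (2) says that $b\ne\{m\alpha\}$ for all $m$. So (a) contains [BCY, Theorem 3.1], the answer to Veech's question.

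The general theorem [BCY, Theorem 3.2] is (a) for irrational $b$, but with (2) assumed only for $d'=0$. The two hypotheses agree unless $b\in\mathbb Q+\mathbb Q\alpha$. In that remaining case the printed statement can fail.

**Example.** Let $b=\alpha\in(0,2/5)$ be badly approximable. Take two squares with the gate $G=[b/2,5b/2)$, so that $\sigma=\mathrm{id}$ and $\pi_y(j)=j+\mathbf 1_G(y)\bmod 2$. Neither $b/2$ nor $5b/2$ has the form $\{m\alpha\}$, so the printed hypothesis holds. But $h=\mathbf 1_{[\alpha/2,\,3\alpha/2)}$ satisfies
$$h(y)+h(y+\alpha)=\mathbf 1_G(y+\alpha).$$
Hence $T$ preserves $j+h(y)\bmod 2$, and no geodesic is dense. This is the surface of [BCY, Figure 2.2], shifted vertically by $\alpha/2$.

Part (b) settles all the remaining cases. Thus Theorem 1 gives the conclusion of [BCY, Theorem 3.2] whenever that conclusion is true.

The billiard version [BCY, Theorem 3.3] follows by the usual unfolding, as it does there. Unfolding replaces $D$ by $D\cup(-D)$, so (2) is then imposed on that set.

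### Previous work

Veech treated the 2-square-$b$ surface [V1], and finite group extensions with rational division numbers [V2]. Cyclic extensions with one gate were studied by Stewart [S] and Merrill [Me], and later by Ferenczi and Hubert [FH] using Masur's criterion [Ma]. Baron and Shuvaeva [BS] recently gave a criterion for cyclic covers of general translation surfaces along one slit. For arbitrary division numbers, uniform distribution can fail even when $T$ is minimal and $\alpha$ is badly approximable [Me, C].

The proof of the general theorem in [BCY, §§4–7] uses:

- the three-distance theorem and chains of overlapping intervals;
- a separation lemma with a long case analysis;
- a colouring argument;
- Ostrowski expansions, weak-star compactness and the Krein–Milman theorem.

The shortest alternative I know is suggested in [BCY, end of §6]. It uses Boshernitzan's criterion for unique ergodicity [V3]. That route also needs a minimality theorem such as Keane's [K], and a separation estimate, which is available from Conze and Piękniewska [CP, Lemma 2.3].

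### What is new

The contribution is the proof below, together with the corrected and sharp statement. A single elementary argument, Lemma 3, identifies all invariant sets, including in the resonant cases. It needs neither a minimality theorem nor a criterion for unique ergodicity, and Theorem 1 is proved without continued fractions. Beyond basic measure theory, we use only Lebesgue's density theorem, the mean ergodic theorem, and the equidistribution of $x+n\alpha$ in $\mathbb T$.

Lemma 2 is essentially [CP, Lemma 2.3]. We keep their idea of comparing consecutive scales and remove the case distinctions. Moving a short interval through a tower of definite measure is an old idea, which also underlies [V3], [Ma] and [BCY]. Lemma 4 is an instance of a principle of Furstenberg [F]. All three lemmas are proved in full.

## 2. Proof of Theorem 1

**Lemma 2 (a near coincidence is exact).** *There is $\delta>0$ such that, for infinitely many positive integers $N$, the following holds for all $d,d'\in D$ and all integers $|n|\le 2N$:*
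$$\|n\alpha-(d-d')\|\le\delta/N\quad\Longrightarrow\quad n\alpha\equiv d-d'\pmod 1. \tag{3}$$

*Proof.* After dividing $b$ by a common denominator, every $d-d'$ is congruent to $kb$ for an integer $k$ with $|k|\le K$, where $K\ge1$ is fixed. Put $L=K!$ and $\delta=c/(13L^2)$, with $c\le1/2$ as in (1).

Suppose the lemma fails for this $\delta$. Then for every large $N$ there are $|n|\le2N$ and $|k|\le K$ with
$$0<\|n\alpha-kb\|\le\delta/N.$$
By (1), $k\ne0$. Multiply by the integer $L/k$. Since $L\delta<1/2$, the norm is multiplied by exactly $|L/k|$. We obtain an integer $m_N$ with
$$|m_N|\le2LN,\qquad 0<\|m_N\alpha-Lb\|\le L\delta/N.$$
Now $|m_{N+1}-m_N|\le6LN$, and
$$\|(m_{N+1}-m_N)\alpha\|\le \frac{2L\delta}{N}<\frac{c}{6LN}.$$
So (1) forces $m_{N+1}=m_N$. Thus $\|m_N\alpha-Lb\|$ is eventually a positive constant, yet it tends to $0$. This is a contradiction. ∎

**Lemma 3 (invariant sets).** *Every measurable $T$-invariant set $S\subset X$ is, up to a null set, a union of pieces.*

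*Proof.* Suppose that $S$ and its complement both have positive measure in some piece $Y$. Choose density points $u,v\in Y$ of $S$ and of its complement. Choose also a finite union $U$ of arcs with $|S\triangle U|<\delta/4$, and let $M$ be the number of its endpoints. Now take a large $N\ge2M$ satisfying (3).

*An arc half in $S$.* Slide an arc of length $\delta/N$ inside $Y$ so that its centre moves from $u$ to $v$. For large $N$, the proportion of the arc lying in $S$ passes continuously from above $1/2$ to below $1/2$. So there is an arc $I\subset Y$ with
$$|I|=\delta/N,\qquad |S\cap I|=|I|/2.$$

*One direction is unobstructed.* We claim that either $p(I)+k\alpha$ misses $D$ for all $1\le k\le N$, or $p(I)-l\alpha$ misses $D$ for all $0\le l<N$. Otherwise there are such $k,l$ and points $x,x'\in p(I)$ with $x+k\alpha=d\in D$ and $x'-l\alpha=d'\in D$. Then
$$\|(k+l)\alpha-(d-d')\|=\|x'-x\|\le\delta/N.$$
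By (3), $x=x'$. Hence $x\in\Gamma$, which is impossible because $I$ lies in a piece.

*Many arcs half in $S$.* The maps $\pi$ and $\pi^{-1}$ take any arc whose projection misses $D$ onto an arc. By the claim, one of the two lists
$$TI,\dots,T^NI\qquad\text{and}\qquad T^{-1}I,\dots,T^{-N}I$$
therefore consists of $N$ arcs of length $\delta/N$. These arcs are disjoint, since (3) with $d=d'$ gives $\|n\alpha\|>\delta/N$ for $0<n<N$. By invariance, each lies exactly half in $S$.

At least $N-M\ge N/2$ of them contain no endpoint of $U$. Each of these lies inside $U$ or outside $U$, and so meets $S\triangle U$ in measure $\delta/(2N)$. Hence $|S\triangle U|\ge\delta/4$, a contradiction. ∎

**Lemma 4 (every orbit).** *For any irrational $\alpha$, if $T$ is ergodic then every $\alpha$-geodesic is uniformly distributed.*

*Proof.* Let $f$ be continuous on $X$ with integral $0$. Put
$$A_Nf=\frac1N\sum_{n=0}^{N-1}f\circ T^n,\qquad F_K(x)=\sum_{p(z)=x}|A_Kf(z)|.$$
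The function $F_K$ on $\mathbb T$ is bounded and has finitely many discontinuities, so it is Riemann integrable. Also $|A_Nf-A_NA_Kf|\le2K\sup|f|/N$. Hence, for **every** $z\in X$,
$$\limsup_{N\to\infty}|A_Nf(z)|\le\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}F_K(p(z)+n\alpha)=\int_{\mathbb T}F_K=\int_X|A_Kf|.$$
By the mean ergodic theorem, the right side tends to $0$ as $K\to\infty$. So $A_Nf(z)\to0$.

Now let $\varphi$ be continuous on $P$ with integral $0$. Write $(t,z)$ for the point at horizontal distance $t\in[0,1]$ to the right of $z\in X$, and take
$$f(z)=\int_0^1\varphi(t,z+t\alpha)\,dt.$$
This function is continuous, and has integral $0$ by Fubini's theorem. The average of $\varphi$ along the geodesic from $z$ to $T^Nz$ is $A_Nf(z)$, which tends to $0$. Initial and final segments of bounded length do not affect the limit. ∎

**Proof of Theorem 1.** (a) Under (2) the set $\Gamma$ is empty, so the pieces are the circles of $X$. By Lemma 3, an invariant set is, up to a null set, a union of circles. Such a union is preserved by $z\mapsto z+\alpha$, hence also by $\pi$. The corresponding family of squares is therefore preserved by $\sigma$ and by every $\pi_y$. Since $P$ is connected, this family is empty or contains every square. So $T$ is ergodic, and Lemma 4 applies.

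(b) A union of pieces is invariant up to a null set exactly when it is a union of components of $\mathcal G$. If $\mathcal G$ is connected, Lemma 3 shows that $T$ is ergodic, and Lemma 4 applies.

Otherwise, let $V$ be the union of the pieces in one component, each taken with its lower endpoint. Then $V$ and $TV$ are finite unions of arcs closed below and open above. They agree almost everywhere, so they are equal. Every geodesic therefore misses $V$ or misses $X\setminus V$. Apart from its initial segment, it then misses the open strip swept out by an arc of that set, and so it is not dense. ∎

## 3. The other two theorems of [BCY]

This section is not needed for Theorem 1. It shows that the remaining results of [BCY] also have short proofs.

### Gates of size $\{m\alpha\}$

**Theorem 5** ([BCY, Theorem 2.1]; see also [FH] for prime $n$). *Let $\alpha\in(0,1)$ be irrational, let $m\ge1$, and put $k=\lfloor m\alpha\rfloor$ and $b=m\alpha-k$. If $\gcd(n,m,k)=1$, every $\alpha$-geodesic on the $n$-square-$b$ surface is uniformly distributed. Otherwise none is dense.*

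In place of $k$, [BCY] uses the number of $q\in\{1,\dots,m\}$ with $\{q\alpha\}<\alpha$. That number equals $\sum_{q=1}^m(\lfloor q\alpha\rfloor-\lfloor(q-1)\alpha\rfloor)=k$.

*Proof.* We use Hecke's telescoping identity [H]. For $H(y)=\sum_{i=0}^{m-1}\{y-i\alpha\}$,
$$H(y)-H(y+\alpha)=\{y+\alpha-b\}-\{y+\alpha\}=\mathbf 1_{[0,b)}(y+\alpha)-b.$$
So $T$ increases $j+H(y)$ by $b$ modulo $n$. Put $e(t)=e^{2\pi it}$. Every function in $L^2(X)$ has a unique expansion
$$\sum_{r=0}^{n-1}g_r(y)\,e\big(r(j+H(y))/n\big).$$
It is invariant exactly when $g_r(y+\alpha)=e(-rb/n)g_r(y)$ for every $r$.

By Fourier series, $g_0$ must be constant, and a nonzero $g_r$ exists exactly when $rb/n\in\mathbb Z+\mathbb Z\alpha$. This means that $n$ divides both $rm$ and $rk$.

If $\gcd(n,m,k)=1$, only $r=0$ qualifies. Then $T$ is ergodic and Lemma 4 applies. Otherwise some $0<r<n$ qualifies, and $g_r(y)=e(-rmy/n)$ gives a nonconstant step function on $X$ that is invariant everywhere. Then no geodesic is dense. ∎

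### Violations of uniformity

Let $0<\varepsilon<1$, and let $\alpha=[a_1,a_2,\dots]\in(0,1)$ satisfy $\sum_i1/a_i<\varepsilon/300$. In particular every $a_i>300/\varepsilon$. Let $q_i$ be the denominators of the convergents, and put $\theta_i=\|q_i\alpha\|$. We use the standard facts
$$q_i\alpha\equiv(-1)^i\theta_i \pmod 1,\qquad q_{i+1}\ge a_{i+1}q_i,\qquad \theta_i>a_{i+2}\theta_{i+1},$$
and
$$\|k\alpha\|\ge\theta_i\quad\text{for }0<|k|<q_{i+1}. \tag{4}$$
Put $c_i=1$ for odd $i$ and $c_i=2$ for even $i$. For $E\subset\{1,2,\dots\}$, define
$$\beta_E=2\sum_{i\in E}\theta_i,\qquad x=3\theta_1-2\theta_2+3\theta_3-2\theta_4+\cdots.$$

**Theorem 6.** *Let $E\ne\emptyset$. On the 2-square-$\beta_E$ surface, start a line of slope $\alpha$ at height $x$ on the left side of the left square, and measure time by horizontal distance. Then:*

1. *The line meets no singular point.*
2. *Let $i\in E$ and let $0\le h\le200/\varepsilon$ be an integer. The line spends a proportion greater than $1-\varepsilon$ of the time interval $[hq_i,(h+1)q_i]$ in the right square if $h=c_i$, and in the left square if $h\ne c_i$.*
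3. *If $E$ is finite, the time spent in the right square has upper density less than $\varepsilon$.*

This contains [BCY, Theorem 3.4], after multiplying times by $\sqrt{1+\alpha^2}$. For its parts (i) and (ii), take $E=\{1,2,\dots\}$, $T_n^*=q_{2n-1}$ and $T_n^{**}=q_{2n}$. For (iii) and (iv), take $E=\{1,\dots,2n\}$ and $W_i=q_{2i-1}$. The two gate sizes differ by less than $3\theta_1<\varepsilon$.

*Proof.* We split the gate into parts whose crossings cancel in pairs, in the spirit of [V1] and [C].

*The parts.* Put
$$g_i=2\sum_{j\in E,\ j>i}\theta_j<2.1\,\theta_{i+1},\qquad G_i=[g_i,g_i+2\theta_i).$$
The intervals $G_i$ with $i\in E$ partition the gate, except possibly for the point $0$. Let $J_i$ be the lower half of $G_i$ for even $i$, and the upper half for odd $i$. The other half is $J_i+q_i\alpha$.

Set $n_i=c_iq_i+\sum_{1\le j<i}(4-c_j)q_j$. Then $0\le n_i-c_iq_i\le4q_i/a_i$, and modulo $1$,
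$$x+n_i\alpha\equiv\begin{cases}3\theta_{i+1}-2\theta_{i+2}+\cdots\ \in(2.9\,\theta_{i+1},\,3\theta_{i+1}),& i\text{ even},\\ 2\theta_i-2\theta_{i+1}+3\theta_{i+2}-\cdots\ \in(2\theta_i-2\theta_{i+1},\,2\theta_i),& i\text{ odd}.\end{cases}$$
In both cases this point lies in the interior of $J_i$.

*Part 1.* We have $\beta_E\equiv m_i\alpha+g_i$ for an integer $m_i$ with $|m_i|\le3q_i$. If $x+k\alpha\equiv\beta_E$ for some integer $k$, then for even $i$,
$$(n_i+m_i-k)\alpha\equiv x+n_i\alpha-g_i\in(0,\theta_i)\pmod 1.$$
For large $i$ this contradicts (4). The same argument with $E=\emptyset$ excludes $x+k\alpha\equiv0$.

*Which square.* By (4), distinct integers $v$ with $x+v\alpha\in J_i$ differ by at least $q_{i+1}$. One of them is $n_i$, and any earlier one has $v+q_i<0$. Let $B_i$ be the union of the disjoint blocks $[v,v+q_i)$ over those $v\ge n_i$.

The line crosses $G_i$ exactly at the endpoints of these blocks. So it is in the right square at time $t$ exactly when $t$ lies in an odd number of the sets $B_i$ with $i\in E$. The gaps between blocks of $B_j$ have length at least $q_{j+1}-q_j$, so
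$$\text{every interval of length } q_{j+1} \text{ meets } B_j \text{ in measure at most } q_j. \tag{5}$$

*Part 2.* The interval $W=[hq_i,(h+1)q_i]$ lies in $[0,q_{i+1})$.

- For $j>i$, the set $B_j$ misses $W$, because $n_j\ge q_{i+1}$.
- For $j<i$, (5) gives $|B_j\cap W|\le\lceil q_i/q_{j+1}\rceil q_j\le2q_i/a_{j+1}$.
- The set $B_i\cap[0,q_{i+1})=[n_i,n_i+q_i)$ differs from $[c_iq_i,(c_i+1)q_i)$ in measure at most $8q_i/a_i$.

The time in $W$ spent in the wrong square is therefore at most $10q_i\sum_j1/a_j<\varepsilon q_i$.

*Part 3.* For finite $E$, (5) shows that $\bigcup_{j\in E}B_j$ has upper density at most $\sum_j1/a_{j+1}<\varepsilon$. ∎
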